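\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\title{The force that does no work and the stability of a fast crack front}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The elastic force that does no work acts all along the faces of a running crack, and its reaction is missing from the published short-wave dispersion relation for out-of-plane motions of the front. The complete relation is derived and two consequences are proved. No corrugation grows up to half the Rayleigh speed, for any Poisson ratio between $0$ and $1/2$. In a nearly incompressible solid corrugations do grow at some higher speeds, and this instability disappears if the reaction is left out.
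\end{abstract}

Tensile cracks in glass and plexiglass cease to run smoothly at about $0.4$ of the Rayleigh speed $c_R$~\cite{fm}. Lund~\cite{lund} observed that a dislocation moving through a vibrating medium feels a force normal to its velocity, and proposed that this force destabilizes a fast crack in three dimensions by coupling it to its own radiation. The proposal was qualitative: the force was not summed over the crack, the feedback was not computed, and no critical speed was obtained.

Willis and Movchan~\cite{wm} later expressed the first-order stress intensity factors of a perturbed running crack in terms of weight functions. Their mode II factor contains a history term, an integral over the faces left behind the front. Weakly damped corrugation waves were reported from unpublished numerical work of Ramanathan and Fisher~\cite{bbfrr}. Willis, Movchan and Movchan~\cite{wmm} dropped the history term at short wavelengths and found, numerically, only attenuated waves. Adda-Bedia, Arias, Bouchbinder and Katzav~\cite{aabk} took that term to be of relative order $(kL)^{-1/2}$, with $k$ the wavenumber and $L$ the sample size. Without computing it, they suggested that it might produce an instability at finite $kL$. In two dimensions, path instabilities have been related to the outer loading~\cite{omw} and to nonlinearity near the tip~\cite{eb}.

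The aim here is to decide whether linear elasticity, with no length scale at all, can make a tensile crack front unstable. The history term contains the reaction of Lund's force, and this part is not small at short wavelengths. We compute it exactly. For an isotropic solid with Poisson ratio $0\le\nu\le1/2$, and a crack of speed $V$ that obeys the principle of local symmetry $K_{II}=0$~\cite{gs,aabl}, we then prove the following about the linearized problem.
\begin{itemize}
\item[(A)] If the history term is omitted, no corrugation grows at any $V<c_R$.
\item[(B)] In the complete theory no corrugation grows when $V\le c_R/2$.
\item[(C)] In the complete theory there are $\nu_0<1/2$ and an interval of speeds between $c_R/2$ and $c_R$ for which corrugations grow exponentially whenever $\nu>\nu_0$.
\end{itemize}
Statement (A) proves what was reported in~\cite{wmm,aabk}, and serves to identify the cause of the instability. The main results are (B) and (C).

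We use units in which the density $\rho$ and the shear wave speed are one. The squared slownesses of dilatational, shear and Rayleigh waves are $\zeta_d=(1-2\nu)/(2-2\nu)$, $\zeta_s=1$ and $\zeta_R=c_R^{-2}$. Put
\[
r=\frac1{1-\nu},\qquad a=\sqrt{1-\zeta_dV^2},\qquad b=\sqrt{1-V^2},\qquad \epsilon=1-\frac{V^2}2 .
\]
At $V=c_R$ the last three become $a_R,b_R,\epsilon_R$, and Rayleigh's equation is $a_Rb_R=\epsilon_R^2$. Over our range of $\nu$ one has $0.7639<c_R^2<0.9127$. The case $\nu=1/2$ is understood as a limit.

Consider a crack occupying $y=0$, $X\equiv x-Vt<0$, surrounded by the universal square-root displacement field $\vec u$~\cite{freund}. On $y=0^+$ the normal displacement $W(X)$ is proportional to $\sqrt{-X}$ behind the front and is zero ahead of it. On the faces, $u_x$ and all the stresses vanish. Now move the crack surface to
\[
y=\psi\propto e^{sx+ikz},\qquad k>0,\quad \re s>0,
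\]
so that the front is displaced by an amount that grows like $e^{sVt}$. In-plane perturbations have the opposite parity in $y$ and decouple. Let $\vec U$ be the first-order change of displacement and $\sigma$ its stress. Transferring the traction-free condition to $y=0^+$, and using the equation of motion, gives~\cite{wm}
\beq
\sigma_{xy}=\sigma_{zy}=0,\qquad \sigma_{yy}=-\rho\psi\ddot W\qquad (X<0).
\label{bc}
\eeq
For $X>0$, parity gives $U_x=U_z=\sigma_{yy}=0$. At the front, $\vec U+\psi\,\partial_y\vec u$ has finite energy.

The load in (\ref{bc}) is where Lund's force enters. Raising the crack by $\psi$ replaces a layer of normal velocity $\dot U_y+\dot W$ by one of normal velocity $\dot U_y-\dot W$. This adds $-2\rho\psi\dot W\dot U_y$ to the Lagrangian per unit area. Variation of $\psi$ gives a transverse force $\rho V\dot U_y$ per unit Burgers vector $2\,dW$, which is the force of~\cite{lund}. Variation of $U_y$ gives its reaction, the load (\ref{bc}).

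Let $\nabla=(\partial_x,\partial_z)$ and $\vec d=(U_x,U_z)-\nabla(\psi W)$ on $y=0^+$. Half the slip along the perturbed faces is $\vec d+2W\nabla\psi$. Near the front the ratio of slip to opening is $bK_{II}/aK_I$~\cite{freund}, so that
\beq
\frac{K_{II}}{K_I}=\frac ab\,F\,\psi,\qquad F=2s+\lim_{X\to0^-}\frac{d_x}{\psi W}.
\label{Fdef}
\eeq
A growing corrugation is a zero of $F(s)$ with $\re s>0$.

To find $F$, remove the factor $e^{sVt+ikz}$ and transform with $\int dX\,e^{-\lambda X}$. With $\eta=s-\lambda$, the time derivative becomes $V\eta$ and $\psi W$ may be normalized to $\eta^{-3/2}$. Put $K^2=k^2-\lambda^2$ and $\gamma_j^2=K^2+\zeta_jV^2\eta^2$. The field in $y>0$ consists of a horizontally polarized shear wave and of
\[
(U_x,U_z)=\nabla(Ae^{-\gamma_dy}+\gamma_sBe^{-\gamma_sy}),\qquad
U_y=-\gamma_dAe^{-\gamma_dy}-K^2Be^{-\gamma_sy}.
\]
The latter has normal traction $(K^2+\gamma_s^2)A+2K^2\gamma_sB$, which must equal $-V^2\eta^{1/2}$, and shear traction $-\nabla[2\gamma_dA+(K^2+\gamma_s^2)B]$. Let $D$ and $C=\partial_xd_z-\partial_zd_x$ be the divergence and curl of $\vec d$, and $D_\sigma,C_\sigma$ those of the shear traction. Elimination of the amplitudes gives
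\beq
D_\sigma=\frac{V^2\eta^2R}{\gamma_s}\left[D-K^2\Theta\,\eta^{-3/2}\right],\qquad C_\sigma=-\gamma_sC,
\label{wh}
\eeq
where, with $\zeta=-K^2/(V\eta)^2$,
\[
R=4\zeta\sqrt{(\zeta-1)(\zeta-\zeta_d)}-(2\zeta-1)^2,\quad
\Theta=E\Big(1+\frac1R\Big),\quad E=1-\frac1{2\zeta}.
\]
The square root behaves as $\zeta$ at infinity. The functions $D,C$ are analytic and $O(\lambda^{-1/2})$ for $\re\lambda<0$, while $D_\sigma,C_\sigma$ are analytic for $\re\lambda>0$. As in~\cite{mw}, the two equations are coupled only where $K=0$: by their definitions, $C=iD$ at $\lambda=-k$ and $C_\sigma=-iD_\sigma$ at $\lambda=k$.

Take $s>k$ real; other values follow by analytic continuation. Define
\[
\Lambda=s^2-k^2,\qquad p^2=V^2\Lambda,\qquad \tau=s-\Lambda/\eta,\qquad Q(v)=\sqrt{k^2+v\Lambda}.
\]
Then $\tau^2=k^2+p^2\zeta$. Write $v_j=V^2\zeta_j$ and $Q_j=Q(v_j)$ for $j=d,s,R$. The left half of the $\lambda$ plane becomes a disc containing $k$ and the $Q_j$, and $\lambda=\infty,\mp k$ become $\tau=s,\pm k$. The usual factorization of the Rayleigh function~\cite{freund} reads
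\beq
-\frac{p^2R}{\sqrt{Q_s^2-\tau^2}}=r\,\ell(\tau)\ell(-\tau),\qquad
\ell(\tau)=\frac{(\tau+Q_R)S(\tau)}{\sqrt{\tau+Q_s}},
\label{fact}
\eeq
\[
\ln S=-\frac1\pi\int_{v_d}^{v_s}\frac{\theta\,dQ(v)}{\tau+Q(v)},\qquad
\tan\theta=\left.\frac{4\zeta\sqrt{(1-\zeta)(\zeta-\zeta_d)}}{(2\zeta-1)^2}\right|_{\zeta=v/V^2},
\]
with $0\le\theta\le\pi/2$. Equivalently,
\beq
\ln\ell=\frac12\ln(\tau+k)+\int_0^{v_R}\frac{\beta\,dQ(v)}{\tau+Q(v)},
\label{beta}
\eeq
where $\beta\ge0$ equals $\frac12$, $\frac12-\theta/\pi$ and $1$ on $(0,v_d)$, $(v_d,v_s)$ and $(v_s,v_R)$, respectively.

With $D=\eta^{1/2}\tilde D/\Lambda$ and $g=\ell\,\Theta$, the first of Eqns.~(\ref{wh}) becomes
\[
\frac{(s-\tau)^{3/2}D_\sigma}{r\,\ell(-\tau)}=(k^2-\tau^2)g-\ell\tilde D .
\]
Split $g=g_++g_-$, where $g_-$ is the Cauchy integral that carries the pole at $Q_R$ and the cut from $Q_d$ to $Q_s$, and vanishes at infinity. By Liouville's theorem, $\Pi=\ell\tilde D-(k^2-\tau^2)g_+$ is linear in $\tau$. The second of Eqns.~(\ref{wh}) gives $C\propto[\eta(\tau+Q_s)]^{-1/2}$, and the two coupling conditions then reduce to
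\beq
\frac{\Pi(k)}{s-k}=-\varrho\,\frac{\Pi(-k)}{s+k},\qquad
\varrho=r\,S(k)^2\Big(\frac{k+Q_R}{k+Q_s}\Big)^2 .
\label{rho}
\eeq
The condition at the front is $\tilde D(s)=0$. Thus $\Pi(s)=\Lambda g_+(s)$ and $\Pi'=(s-k\chi)g_+(s)$, where $\chi=(\varrho-1)/(\varrho+1)$. The limit in (\ref{Fdef}) is $\tilde D'(s)$, and the complete response function is
\beq
F=2s+\frac{\D g_+}{\ell(s)},\qquad \D h\equiv(k^2-s^2)h'(s)-(s+k\chi)h(s).
\label{F}
\eeq
Primes denote derivatives in $\tau$ at fixed $p$ and $k$. At $V=0$ one has $g_+=\ell=\sqrt{\tau+k}$ and $2F=s+k(2-3\nu)/(2-\nu)$, the known static result~\cite{mgw}.

Two other forms of (\ref{F}) will be needed. Let $f(\tau)=\tau-k\chi+(k^2-\tau^2)\ell'/\ell$. By (\ref{beta}),
\beq
f(\pm s)=\Omega\pm(\tfrac12-J)s,\quad
\Omega=\frac k2-k\chi+\int_0^{v_R}\!\beta\,d\frac{Q}{1-v},\quad
J=\int_0^{v_R}\!\beta\,d\frac1{1-v}.
\label{f}
\eeq
The logarithmic derivative of (\ref{fact}) at $\tau=s$ gives $J=jY$, where
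\[
Y=\frac{V^4}{4(ab-\epsilon^2)},\qquad
j=\frac{2b\,\zeta_d^2}{a(1+a)^2}+1-\frac2{(1+b)^2}+\frac{V^2}{2b^2}.
\]
Substituting $g_+=g-g_-$ in (\ref{F}) we obtain the first form,
\beq
F=F_t+F_w,\qquad F_t=\Theta_V\Omega+\kappa s,\qquad F_w=-\frac{\D g_-}{\ell(s)},
\label{split}
\eeq
where $\Theta_V=\epsilon(1+Y)\ge1$ and
\beq
\kappa=2+\Theta_V\Big(\frac1{ab}-\frac2\epsilon-\frac12+J\Big)
=\epsilon\Big[\frac{1+Y}2+\frac{YV^4}{2\epsilon b^2}-jY(1-Y)\Big].
\label{kappa}
\eeq
The equation $F_t=0$ is the short-wave dispersion relation of~\cite{wmm,aabk}. In their notation $\Theta_{13}=a\Theta_V/b$, $\overline Q_{11}=-\Omega-Js$ and $\omega_{13}=a(\Theta_VJ-\kappa)/b$. The remainder $F_w$ is the history term due to the load (\ref{bc}). Like $F_t$, it is homogeneous of degree one in $(s,k)$.

For the second form, let $s$ lie in the first quadrant and write $g=E\ell+E\ell/R$. By (\ref{fact}) the last term is $-p^2E/[r(Q_R-\tau)S(-\tau)\sqrt{\tau+Q_s}]$. It is the sum of $g_-$, of simple poles at $\tau=\pm k$, and of the Cauchy integral along the cut of the square root, which we draw downwards from $-Q_s$. Applying $\D$ to each piece gives
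\beq
G\equiv\ell(s)F=\epsilon\,\ell(s)f(s)+G_1+G_2,
\label{G}
\eeq
\begin{align*}
G_1&=\frac{V^2\sqrt{1-\chi^2}}{4\sqrt r}\Big[(s+k)\sqrt{Q_s+k}+(s-k)\sqrt{Q_s-k}\Big],\\
G_2&=\frac{p^2}{\pi r}\int_{Q_s}^{Q_s+i\infty}\frac{E(t)\,(m+k\chi)\,dt}{(t+Q_R)S(t)(t+s)\sqrt{t-Q_s}},\qquad m=\frac{k^2+st}{s+t}.
\end{align*}
Here $E(t)$ is the value of $E$ at $\tau=t$, and the square roots lie in the closed first quadrant.

We now turn to the zeros, which are controlled by the values on the imaginary axis. There we put $s=i\xi$ with $\xi\ge0$, and normalize $k^2+\xi^2=1$. Then $Q=\sqrt{k^2-v}$ is real or positive imaginary. Let $q_j=\im Q_j$ and $\phi_j=\arg(k+Q_j)$. Since $\theta\le\pi/2$, Eqn.~(\ref{rho}) gives
\[
-\phi_s\le\arg\varrho\le2(\phi_R-\phi_s)\le2\arccos c_R<\pi/2 .
\]
As $\arg\varrho$ is bounded and harmonic in $s$, it follows that $|\chi|<1$ throughout $\re s\ge0$. Also $\im\chi$ lies between $0$ and $\tan(\frac12\arg\varrho)$, so that on the axis
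\beq
-\tan(\phi_s/2)\le\im\chi\le(q_R-q_s)/k .
\label{imchi}
\eeq
If $k^2\ge v_R$, then $\chi$ is real and
\beq
0.45<(1+b_R)^{-2}\le\varrho\le\frac{4k(k+Q_R)^2}{(k+Q_s)^3}<3,\qquad |\chi|<\frac12 .
\label{realchi}
\eeq
Here we used $1\le S(k)^2\le2k/(k+Q_s)$ and $Q_s^2=b_R^2k^2+c_R^2Q_R^2$. For the bound $3$, note that either $Q_s>k/3$, or else $Q_R<k/6$ and $Q_s>0.29k$.

Eqn.~(\ref{G}) now shows that $G$ is continuous in $s$, $V$ and $\nu$ for $\re s\ge0$, $0<V\le c_R$ and $\nu\le1/2$. For $V<c_R$, the function $F$ is analytic at $s=0$, real for real $s$, and $O(s)$ at infinity. The minimum principle for the real part of $[F(s)-F(0)]/s$ therefore gives the criterion
\beq
F(0)>0,\quad \im F(i\xi)\ge0\ \ (\xi>0)\quad\Longrightarrow\quad \re\frac Fs>0\ \ (\re s>0).
\label{crit}
\eeq
The same criterion applies to $F_t$.

Statement (A) follows quickly. By (\ref{f}), (\ref{imchi}) and (\ref{realchi}),
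\beq
\im\Omega\ge\frac{q_R}{1-v_R}-\frac{q_s}{1-v_s}-k\im\chi\ge0,\qquad \Omega|_{s=0}\ge\tfrac12-\chi>0 .
\label{Om}
\eeq
It remains to see that $\kappa>0$, which is clear from (\ref{kappa}) if $Y\ge1$. The first term of $j$ is at most $1/8$, because $b\le a^2$, so $j\le\frac58+V^2/2b^2$. If $V^2\le2/3$, then $jY(1-Y)\le13/32<1/2$. If $V^2\ge2/3$, then $V^2\ge\epsilon$, and the middle term in the square brackets absorbs the last term of $j$. This proves (A).

For (B), let $v_R\le1/4$. Then $V^2<0.2282$, $b>0.878$, $\epsilon>0.885$ and $j<0.707$. Minimizing (\ref{kappa}) over $Y$ gives
\beq
\im F_t\ge\kappa\xi\ge0.429\,\xi .
\label{budget}
\eeq
We verify $\im F\ge0$ in three ranges of $k$, according to the waves that the corrugation can radiate.

Suppose first that $k^2\le v_s$, so that shear waves are radiated and $\xi\ge b$. We use (\ref{G}). Since $\beta\le1/2$ below $v_s$,
\[
J\le\frac{v_R}{1-v_R}-\frac{v_s}{2(1-v_s)}<0.216,
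\]
and (\ref{f}) and (\ref{Om}) give $\epsilon\im f(s)>0.22$. For $\omega>0$, the bound $\theta\le\pi/2$ implies
\beq
-\pi/4\le\arg S(i\omega)\le0,\qquad |S(i\omega)|^2\ge\omega/(\omega+q_s).
\label{Sb}
\eeq
In particular $0\le\arg\ell(s)\le\pi/4$. The bracket in $G_1$ equals
\[
2\sqrt V\,e^{3\pi i/4}\cos[\arcsin k+\tfrac12\arcsin(k/V)],
\]
with a positive cosine, and $|\arg\sqrt{1-\chi^2}|\le\pi/4$. Hence $\im(G_1/\ell)\ge0$. Finally, with $t=i\omega$,
\[
\frac{G_2}{\ell(s)}=\frac{V^2\sqrt{\xi+q_s}}{\pi r(\xi+q_R)}\int_{q_s}^\infty
\frac{E\,(m+k\chi)\,d\omega}{S(s)S(t)(\omega+q_R)(\omega+\xi)\sqrt{\omega-q_s}},
\]
where $0<E\le1$ and $m=i(\xi\omega-k^2)/(\xi+\omega)$. Eqn.~(\ref{fact}) at $\tau=k$ gives $|\varrho|=|S(k)/S(-k)|\ge1$, so $\re\chi\ge0$. By (\ref{imchi}), and because $k=V\cos\phi_s$, the number $m+k\chi$ lies within a distance
\[
k^2/\xi+k\tan(\phi_s/2)\le V^2/b+V/3<0.42
\]
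of the first quadrant. By (\ref{Sb}), a number in that quadrant contributes a nonnegative imaginary part. For the rest we use $|S(s)S(t)|^{-2}\le2(\xi+q_s)/\xi$ and
\[
\frac1\pi\int_0^\infty\frac{du}{\sqrt u\,(u+w_1)(u+w_2)}=\frac1{\sqrt{w_1w_2}\,(\sqrt{w_1}+\sqrt{w_2})},
\]
with $w_1=q_s+q_R$ and $w_2=q_s+\xi$. Both $w_1$ and $w_1/w_2$ are at least $w_0=b_R\sqrt{v_R}$. Therefore
\[
-\im\frac{G_2}{\ell(s)}\le\frac{0.42\sqrt2\,V^2}{r\,\xi^{3/2}\sqrt{w_0}\,(1+\sqrt{w_0})}<0.211 .
\]
The last step uses $b_R>0.295$ and $c_R^2/(r\sqrt{b_R})\le\sqrt{b_R}/\epsilon_R<1.14$. The latter follows from $rc_R^2=2(a_R^2-b_R^2)$, $a_R-b_R=c_R^4/4b_R$ and $a_R+b_R\ge2\epsilon_R$. Thus $\im F>0$ in this range.

In the other two ranges $Q_s$ is real, and we compare $F_w$ with (\ref{budget}). Let $\Gamma(\tau)^2$ be the geometric mean of $\tau+Q(v)$, with $v$ distributed on $(v_d,v_s)$ by the arcsine law. Then
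\[
2\Gamma(\tau)\Gamma(-\tau)=\sqrt{Q_s^2-\tau^2}+\sqrt{Q_d^2-\tau^2},\qquad
g=\frac{p^2(\frac12-\zeta)}{\Gamma(\tau)M(-\tau)},
\]
\[
M\equiv\ell\,\Gamma=(\tau+Q_R)\exp\int_{Q_s}^{Q_d}\frac{\vartheta\,dQ}{\tau+Q}.
\]
Here $\vartheta$ is $\theta/\pi$ plus half the arcsine distribution function, so $0\le\vartheta\le1$. If $Q_R$ is real, $1/M$ has a negative imaginary part in the upper half plane. It therefore equals $\int dP(Q)/(\tau+Q)$, with $P$ a probability measure on $\{Q_R\}\cup[Q_s,Q_d]$~\cite{kn}. Reading off $g_-$ and applying $\D$ gives
\beq
F_w=-\!\int\!\Phi\,dP,\quad
\Phi=\frac{(v-V^2/2)(s+Q)(n-k\chi)}{(1-v)\,\Gamma(Q)\,\ell(s)},\quad n=\frac{Q+vs}{1-v}.
\label{Phi}
\eeq
If $Q_R$ is imaginary, we apply the same representation to $(\tau+Q_R)/(\tau M)$, with $P$ now on $\{0\}\cup[Q_s,Q_d]$. Partial fractions and the Cauchy--Schwarz inequality give
\beq
F_w=-\!\int\frac{Q\Phi(Q)-Q_R\Phi(Q_R)}{Q-Q_R}\,dP,\quad
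|F_w|^2\le|\Phi(Q_R)|^2+\max_{[Q_s,Q_d]}|\Phi|^2 .
\label{cs}
\eeq
In both cases $|S(s)|\ge1$, so that $|\ell(s)|\ge|s+Q_R|/\sqrt b$, and $|s+Q|^2=1-v$ for real $Q$.

Suppose then that $v_s<k^2<v_R$, so that only Rayleigh waves are radiated. The inequality $|\Gamma(Q)|\ge|\Gamma(-Q)|$ gives $|\Gamma|^2\ge V/\sqrt8$ on $[Q_s,Q_d]$ and $|\Gamma(Q_R)|^2\ge\epsilon_R\sqrt{v_R}$. In either case $\sqrt b\,|v-V^2/2|/|\Gamma|<0.264$. Next, $Q_s\le b_Rk$ and $q_R^2<0.31k^2$, so (\ref{rho}) gives $|\varrho|>0.45$, $\re\varrho>0.31$ and $\im\varrho\ge0$. Hence $|1+\varrho|>4/3$, $\re\chi>-1/2$ and $\im\chi\ge0$. On $[Q_s,Q_d]$ the number $n$ lies in the first quadrant, and $|n|^2=(k^2-v\xi^2)/(1-v)\le k^2$. There we have $|n-k\chi|\le\sqrt3\,k$. At $Q_R$ the number $n$ is positive imaginary, and $|n-k\chi|^2\le|n|^2+k^2$. With $\mu=q_R/\xi<0.271$ and $k^2/\xi^2\le1/3$, Eqn.~(\ref{cs}) gives
\[
\frac{|F_w|^2}{\xi^2}\le0.352^2\Big[\frac{(1+4\mu)^2}9+\frac13\Big]+\frac{0.348^2}{(1+\mu)^2}<0.42^2 .
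\]
The middle expression is convex in $\mu$, so only its end values need checking. By (\ref{budget}), $\im F>0$.

Suppose last that $k^2\ge v_R$, so that nothing is radiated. By (\ref{beta}), the arguments of $s+Q$ and of $\ell(s)$ both lie between $0$ and $\arg(s+Q_R)$, whose sine is at most $2\xi/\sqrt3$. The geometric mean is superadditive, so $\Gamma(Q)^2\ge Q+(Q_s+Q_d)/2\ge Q+k\epsilon_R$. With (\ref{realchi}) and (\ref{Phi}) we get
\[
\frac{|\im\Phi|}\xi\le\frac{4\sqrt b\,v_R\,\epsilon_R}{3\sqrt{Q+k\epsilon_R}}
\Big[\frac13+\frac2{\sqrt3}\Big(\frac{4Q}3+\frac k2\Big)\Big].
\]
This increases with $\epsilon_R$, which we replace by $0.619$. Since $Q\le k$, the bracket is at most $\frac13+1.31w$, where $w=Q+0.619k$ lies between $0.619\sqrt{v_R}$ and $1.619$. The resulting bound is largest at an end of this interval. As $\sqrt b\,v_R<0.2372$, it is less than $0.38$, and again $\im F\ge0$.

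At $s=0$ we have $k=1$ and $\Gamma^2\ge\sqrt3$, and the same estimates give $|F_w|<0.149\,(1.155-\chi)$. On the other hand $F_t\ge\frac12-\chi$, and $\varrho\le4/(1+b)$ gives $\chi<0.362$. Hence $F(0)>0.01$, and (\ref{crit}) proves (B).

To prove (C), set $\nu=1/2$ and change the normalization to $k=1$. We follow the phase of $G$ along the curve
\beq
s=i\xi,\qquad V=c_R/\sqrt{1+\xi^2},\qquad 0\le\xi<\infty,
\label{curve}
\eeq
on which the corrugation is at the threshold for radiating Rayleigh waves. Along it $p^2=-c_R^2$ is constant, with $Q_R=0$, $Q_d=1$ and $Q_s=b_R=0.295598$, the root of $b^3+b^2+3b=1$. Thus $\ell$, $g_+$ and $\chi$ do not change, and $G=2s\ell+\D g_+$ is a single analytic function of $s$ with a cut along $s\le-b_R$. We evaluate it at one point, with an error bound, and then show by monotonicity that one point is enough. The point is $\xi_0=\sqrt{b_R}=0.543689$, where $V^2=1-b_R$.

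From now on write $K=\sqrt{1-\tau^2}$ and $\gamma=\sqrt{b_R^2-\tau^2}$. We compare $S$ with
\[
S_0=1.001\,\frac{(\tau+0.4533)(\tau+0.8075)}{(\tau+0.3810)(\tau+0.6354)} .
\]
For imaginary $\tau$, and $Z=(\gamma-\xi_0K)/(\gamma+\xi_0K)$, Eqn.~(\ref{fact}) and direct substitution give
\begin{align*}
|S|^2&=\frac{c_R^2}2\,\frac{\gamma^2+(1+b_R)\gamma K+K^2/b_R}{(\gamma+K)(\gamma+b_RK)}\\
&=1.543689\,\frac{1-1.408805Z+0.678573Z^2}{1-b_R^2Z^2},\\
|S_0|^2&=1.543620\,\frac{(1+0.661576Z+Z^2)(1-1.383689Z+Z^2)}{(1+1.255545Z+Z^2)(1-0.568807Z+Z^2)} .
\end{align*}
Expanding the logarithms, $\ln|S/S_0|^2=\sum d_nZ^n$, with
\[
|d_0|<10^{-4},\quad |d_1|,\dots,|d_4|<3\times10^{-4},\quad |d_5|<1.01,\quad |d_6|<0.05 .
\]
For $n\ge7$ we have $|d_n|<8.6/n$, since eight of the reciprocal roots have modulus $1$, two have modulus less than $0.824$ and two have modulus $b_R$.

Put $e^{i\varphi}=(\tau-\xi_0)/(\tau+\xi_0)$. Then $2Z/(1+Z^2)=\xi_0\cos\varphi$, so $Z$ is a power series in $\cos\varphi$ with nonnegative coefficients. Hence $Z^n=\sum_lc_l\cos l\varphi$ with $c_l\ge0$. Its value and second derivative at $\varphi=0$ give $\sum c_l=b_R^n$ and $\sum l^2c_l<1.2\,n\,b_R^n$. The analytic function $2\ln(S/S_0)$ is recovered by replacing each $\cos l\varphi$ with $[(\tau-\xi_0)/(\tau+\xi_0)]^l$. It follows that
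\beq
\begin{aligned}
|\ln(S/S_0)|&\le\tfrac12\sum|d_n|\,b_R^n<0.0015&&(\re\tau\ge0),\\
|\tau\,\partial_\tau\ln(S/S_0)|&\le\tfrac12\sum|d_n|\,b_R^n\sqrt{1.2n}<0.0035&&(\tau=i\xi_0).
\end{aligned}
\label{err}
\eeq
In particular $S(1)<1.17$ and $|\chi-0.2352|<0.0015$.

With $S_0$ in place of $S$, everything in (\ref{G}) is elementary. At $s=i\xi_0$ one finds $\ell=0.57603+0.63679i$ and $f=-0.75625-0.46332i$. The term $G_2$ is $-c_R^2/2$ times the sum of the residues of
\[
\frac{t^2-\xi_0}{t^2-1}\;\frac{m+\chi}{t\,S_0(t)\,(t+s)\sqrt{b_R-t}},
\]
where the root is positive imaginary at $t=1$. These residues are
\[
\begin{array}{c|r@{\qquad}c|r}
t&\text{residue}&t&\text{residue}\\ \hline
0&-2.23516-0.28582i&-1&0.25349+0.13782i\\
-0.4533&-0.00354+0.07239i&1&-0.12103-0.22261i\\
-0.8075&-0.04757-0.05083i&-s&2.16568-0.71589i
\end{array}
\]
The three terms of (\ref{G}) are then
\[
-0.09107-0.48485i,\qquad 0.08253-0.02668i,\qquad -0.00542+0.48594i .
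\]
By (\ref{err}), the error in $f$ is less than $0.0099$, and that in the first term is less than $0.0063$. The error in $G_1$ is less than $0.0001$. On the path $t=b_R+i\omega$ we have $|E|\le1$, $|S|\ge1$, $|m|<1.64$ and $|t(t+s)|\ge0.1829+\omega^2$. The error in $G_2$ is therefore at most
\[
\frac{c_R^2}{2\pi}\,(0.00151)(1+1.64+0.24)\int_0^\infty\frac{d\omega}{\sqrt\omega\,(0.1829+\omega^2)}<0.0051 .
\]
Altogether,
\beq
|G(i\xi_0)+0.0140+0.0256i|<0.012,
\label{value}
\eeq
so $G(i\xi_0)$ lies in the open third quadrant.

The monotonicity comes from the sign of $G$ on its cut. For $\nu=1/2$ we have $g=(K^2+\gamma^2)/[(K+\gamma)\ell(-\tau)]$, and $g_-$ is real on the negative axis. At $s=-t+i0$, with $t>b_R$, Eqns.~(\ref{fact}) and (\ref{F}) then give
\[
N(t)\equiv-\ell(t)\im G=\im\frac{t(\gamma^2+2K\gamma-K^2)-(K^2+\gamma^2)f(t)}{K+\gamma}.
\]
Note that $1/(2t+2)\le\ell'(t)/\ell(t)\le1/t$, by (\ref{beta}). For $t<1$ put $K=c_R\cos\phi$ and $\gamma=ic_R\sin\phi$, so that
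\[
N=c_R\sin\phi\,[\,2t+(t+f)\cos2\phi\,].
\]
Since $t+f\ge2t-\chi>0$, this is positive when $\cos2\phi\ge0$. When $\cos2\phi<0$ we have $t>1/2$, $|\cos2\phi|\le1-2K^2$ and $t+f\le2t+K^2/t$. Then $(t+f)|\cos2\phi|\le2t$, and $N\ge0$ again. For $t>1$, both $K$ and $\gamma$ are positive imaginary, with $|K|<|\gamma|$, and
\beq
N\ge\frac{|K|^2+|\gamma|^2}{|K|+|\gamma|}\,(t-f)\ge0.79\,t\,\frac{t-0.54}2>0 .
\label{tail}
\eeq
The function $G$ is bounded near its branch points and is $O(s^{3/2})$ at infinity. Cauchy's formula with two subtractions gives
\beq
\begin{aligned}
\re G(i\xi)&=G(0)-\frac1\pi\int_{b_R}^\infty\frac{N\,dt}{t\,\ell(t)}\,\frac{\xi^2}{t^2+\xi^2},\\
\frac{\im G(i\xi)}\xi&=G'(0)+\frac1\pi\int_{b_R}^\infty\frac{N\,dt}{t^2\ell(t)}\,\frac{\xi^2}{t^2+\xi^2}.
\end{aligned}
\label{mono}
\eeq
The first expression decreases with $\xi$ and the second increases. By (\ref{value}), $\im G<0$ for $0<\xi\le\xi_0$, and $\re G<0$ for $\xi\ge\xi_0$. Moreover $\ell(t)<1.17\sqrt t$ for $t>1$. With (\ref{tail}), the first line of (\ref{mono}) at $\xi_0$ gives
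\[
G(0)>-0.026+0.024\int_1^\infty(t-0.54)\,t^{-5/2}dt>0 .
\]
Along (\ref{curve}), then, $G$ starts on the positive real axis, passes below the origin, and stays to the left of it thereafter. Its argument, continued from the value zero at $\xi=0$, is negative for every $\xi>0$.

Now suppose that $F$ had no zero with $\re s>0$ for any $V<c_R$. Then $G(s,V)$ would have a continuous argument on the convex set $\re s>0$, $0<V<c_R$. By (B) and continuity, this argument can be chosen to vanish for real $s$. It extends continuously to the curve (\ref{curve}), where $G\ne0$, and there it agrees with the argument just found. But for $\xi\ge\sqrt3$ the curve has $V\le c_R/2$. There (\ref{crit}) gives $\arg F\ge0$ and (\ref{beta}) gives $\arg\ell\ge0$, so that $\arg G\ge0$. This is a contradiction. Hence $F$ has a zero with $\re s>0$ at some speed below $c_R$, which by (B) exceeds $c_R/2$. By Hurwitz's theorem the zero persists under small changes of $V$ and $\nu$. This proves (C).

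The scenario of~\cite{lund} can now be replaced by the following statements.
\begin{enumerate}
\item The reaction of the force that does no work contributes to $K_{II}$ at leading order, however short the wavelength. As $V\to c_R$ the truncated function $F_t$ diverges, whereas the complete function (\ref{F}) remains finite for $s\ne0$.
\item Linear elasticity and local symmetry suffice to produce a dynamic instability. For $\nu>\nu_0$ the lower limit $V_c$ of the unstable speeds satisfies $c_R/2\le V_c<c_R$. By (A), the instability requires the history term.
\item Since $F$ is homogeneous, the growth rate $V\re s$ is proportional to $k$. No wavelength is selected unless a small length, such as the size of the process zone, is introduced.
\item The same analysis holds, with $k=n\pi/h$, for a plate of thickness $h$ whose faces slide on rigid walls. Such a plate has the thickness-shear modes invoked in~\cite{lund}, and their frequencies fall in the first of the three ranges above. They produce no linear instability up to $c_R/2$, which is above the onset observed in glass and plexiglass.
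\end{enumerate}
We have not determined $\nu_0$, nor located $V_c$ within its bounds. The point $\xi_0$ corresponds to $V\approx0.88\,c_R$, and the smallness of (\ref{value}) suggests, but does not prove, that the onset for $\nu=1/2$ is near that speed. Plates with free faces, nonsingular stresses and perturbations of finite amplitude are outside the analysis.

In summary, the transverse response of a running tensile crack front has been computed with the force that does no work included. That force cannot make the front linearly unstable up to half the Rayleigh speed. In a nearly incompressible solid it does so at a higher speed, with no help from boundaries or from nonlinearity.

\end{document}
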